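# The Inherent Parallel Time of the λ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *span* of a λ-term is the least number of parallel steps taking it to normal form, where a step contracts any set of disjoint redexes and no strategy is imposed. We prove that, for decision problems, span is polynomially equivalent to circuit depth. A multitoken machine, whose tokens synchronize on integer clocks, keeps pace with all reductions at once. It yields uniform circuits of depth $O((k+h+\log n)^2)$ which normalize every closed term of size $n$ and span $k$ whose normal form has height $h$. Conversely, Turing machine space $t$ is simulated in span $O(t)$. Polynomial span is therefore exactly PSPACE. The parameter $h$ matters: for tall outputs, normalization is P-hard even when the span is logarithmic and the output has linear size.

## I. Introduction

How fast can a λ-term be evaluated when there is no shortage of processors? Can a compiler approach that speed without being told which redexes to fire? Dal Lago, Faggian, Valiron and Yoshimizu begin their study of multitoken machines [10] by asking, in this spirit, for the inherent parallelism of higher-order programs and for a low-level implementation exploiting it. They construct a parallel model of PCF and prove it adequate and deadlock-free. They do not bound its running time.

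The calculus itself suggests a quantitative reading of the problem. Redexes occupying disjoint subterms can be given to different processors and contracted together. Call this a *parallel step*, and call the least number of parallel steps leading to normal form the *span* of the term. The minimum ranges over all schedules, including those which reduce under abstractions or speculate on future results.

It is not clear that any machine can match this quantity. In $k$ steps a term may reach size doubly exponential in $k$, and the best schedule may depend on the outcome of the computation. For other notions of parallel β-step, counting steps is known to underestimate the real cost by a non-elementary amount [3], [4].

In this paper we show that span can be matched with quadratic overhead whenever the result is shallow, for example a Boolean or a balanced tree of bits. The *parallel computation thesis* states that parallel time is polynomially related to sequential space [7], [8]. It thus holds for the untyped λ-calculus, with no restriction on the order of evaluation.

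### Contributions

- *A Machine as Fast as Every Schedule.* We define a multitoken machine with two rules. It is given no schedule, yet it finds the normal form of $M$ within $\mathrm{span}(M)$ rounds (Theorem 9).
- *Compilation into Circuits.* The machine is implemented by uniform bounded fan-in circuits of depth $O((k+h+\log n)^2)$, where $k$ is the span, $n$ the size of the term and $h$ the height of its normal form (Theorem 10).
- *Invariance.* We prove
$$\mathsf{DSPACE}(t)\subseteq\mathsf{SPAN}(t)\subseteq\mathsf{ATIME}(t^2)$$
for constructible $t\ge\log n$ (Theorem 17). The first inclusion has only constant-factor overhead. Any improvement of our quadratic bound would therefore improve the classical simulation of space by circuit depth.
- *The Limit of Invariance.* The values of all the gates of a circuit of size $T$ can be written out, as a normal form of size $O(T)$, in $O(\log T)$ parallel steps (Theorem 20). So $h$ cannot be replaced by the logarithm of the size of the output, unless PSPACE = EXP.

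### Related Work

The closest results are due to Blelloch and Greiner. They relate the work and depth of the parallel call-by-value λ-calculus to PRAMs [6], and they also treat speculative evaluation [13]. In both cases the strategy is fixed and does not reduce under abstractions. Terui [20] relates circuit depth to multiplicative proof nets, where nothing is duplicated. A polynomial simulation of space by parallel functional programs is folklore, by Savitch's recursion [19]. To our knowledge, neither the converse for arbitrary reductions nor the simulation with linear overhead was known.

On the sequential side, leftmost reduction gives an invariant time measure [1], and invariant space measures reaching down to logarithmic space are given in [2], [5].

The name "parallel reduction" is also used for complete developments and for Lévy's family steps [16]. Both may contract nested redexes at unit cost, and neither can be simulated with elementary overhead [3], [4]. In our accounting, a development with at most $d$ redexes on any branch costs at most $d$ steps.

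Several of our ingredients are borrowed. From [10] we take the ideas of launching many tokens at once and of synchronizing them only when their stacks agree, although our machine is a different one. Composing paths instead of rewriting terms goes back to virtual reduction [11]. Nederpelt and Guidi [17] describe β-reduction through the branches of a term. Our clocks are those of the clocked λ-calculus of Endrullis, Hendriks, Klop and Polonsky [12], a numerical relative of Lévy's labels. Definition 5 follows the inductive presentation of standard reductions [14]. What we add is that clocks make it safe to combine branches coming from *different* reductions.

## II. On Schedules and Clocks

We first illustrate the difficulties, and the way around them, on examples.

Let $\mathbf 2=\lambda fx.f(fx)$, and let $M_j(Q)=\mathbf 2(\mathbf 2(\cdots(\mathbf 2\,Q)))$ with $j$ layers. For $Q=\lambda x.yxx$, normalizing the layers from the inside takes $3j$ steps and produces $2^{2^j}$ occurrences of $x$. An implementation cannot afford to write down arbitrary reducts.

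Now let $Q=\lambda bxy.byx$ be negation, and apply $M_j(Q)$ to a Boolean. The inside-out order takes $O(j)$ steps, since each layer has a normal form of constant size. Leftmost reduction performs $2^j$ negations in a row. On the other hand, the inside-out order diverges on $(\lambda x.y)\Omega$. In Section IV we shall meet terms whose fast schedule encodes the entire run of a Turing machine.

We therefore follow all schedules at once. There are too many reducts to list, so we list their *branches*, that is, their root-to-leaf paths. Write $\mathsf L$ and $\mathsf R$ for the two sides of an application. The term $(\lambda x.(\lambda y.y)z_1)z_2$ has three branches:
$$\mathsf L\,\lambda x\,\mathsf L\,\lambda y\,y,\qquad \mathsf L\,\lambda x\,\mathsf R\,z_1,\qquad \mathsf R\,z_2 .$$
A β-step deletes a factor $\mathsf L\,\lambda x$. If the branch ends in $x$, the step also grafts a branch of the argument in place of $x$.

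Applied to a common pool of branches, this rule is unsound. The first branch above gives $\mathsf L\,\lambda y\,y$. Combined with the old branch $\mathsf R\,z_2$, this gives $z_2$, whereas the normal form is $z_1$. Two different applications have occupied the root, and we have confused them.

A counter on each node repairs this. The root application initially has clock $0$, and the one replacing it has clock $1$. We obtain $\mathsf L^1\lambda y^0y^0$, which may be combined with $\mathsf R^1z_1^0$ but not with $\mathsf R^0z_2^0$. We shall prove that equality of clocks is always a sufficient check.

The check is also cheap. After $k$ rounds a clock has at most $2k$ bits. Each round shortens a branch by at most two letters, so only branches of length at most $h+2k$ can contribute to a result of height $h$.

## III. Terms and a Multitoken Machine

This section has four parts. We define span and the clocked calculus, and then the machine. Next we prove that the machine produces every branch of every reduct on time, and that all its tokens are justified by weak head reduction. Finally we turn the machine into circuits.

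### A. Terms and Their Dynamics

*1) Parallel Steps:* Terms are untyped and taken up to α-equivalence. We write $\to$ for one β-step in any context. The *size* $|M|$ is the number of nodes of $M$. Its *height* is the largest number of nodes on a branch.

**Definition 1 (Span).** We write $M\rightrightarrows N$ if $N$ results from contracting a possibly empty set of redex occurrences of $M$, none of which lies inside another. The *span* of $M$ is the least $k$ such that $M\rightrightarrows^kN$ with $N$ normal, and is infinite if there is no such $k$.

**Fact 2.** Both $\to$ and $\rightrightarrows$ are preserved by substitution. If $M_i\rightrightarrows^kN_i$ for all $i$, then $C[M_1,\dots,M_m]\rightrightarrows^kC[N_1,\dots,N_m]$ for every context $C$ with $m$ holes.

*2) Clocks:* A *clocked term* has a natural number on each node:
$$A::=x^a\mid(\lambda x.A)^a\mid(AA)^a .$$
The term $c+A$ is obtained by adding $c$ to the root clock of $A$. Substitution is given by $x^a[B/x]=a+B$ and leaves all other clocks unchanged. The β-rule becomes
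$$((\lambda x.A)^bB)^a\ \to\ (a+b+1)+A[B/x].$$
Let $M^0$ be $M$ with all clocks set to $0$. Clocks never block a redex, so every reduction of $M$ lifts to $M^0$.

*Weak head reduction* $\to_w$ consists of this rule at the root, together with the steps $(PQ)^a\to_w(P'Q)^a$ where $P\to_wP'$. It is deterministic.

We have $(c+A)[B/x]=c+A[B/x]$. The usual commutation of two substitutions follows by induction. Consequently,
$$A\to_wA'\quad\text{implies}\quad c+A\to_wc+A'\ \text{ and }\ A[B/x]\to_wA'[B/x].\tag{1}$$

### B. The Machine

*1) Tokens:* A *token* is a word of the grammar
$$u::=x^a\mid\lambda x^a\,u\mid\mathsf L^au\mid\mathsf R^au .$$
The letter $\lambda x^a$ binds $x$ in the rest of the word. Tokens are taken up to α-equivalence, and we choose bound names distinct from each other and from all free names in sight. A *stack* $p$ is a possibly empty word of non-variable letters.

The token $c+u$ is $u$ with $c$ added to its first clock. If $u=q\,x^c$ with $x$ free, we put $u[v/x]=q\,(c+v)$, avoiding capture. If $x$ is not free in $u$, then $u[v/x]$ stands for $u$.

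The *branches* of a clocked term are tokens:
$$\mathrm{Br}(x^a)=\{x^a\},\qquad\mathrm{Br}((\lambda x.A)^a)=\lambda x^a\,\mathrm{Br}(A),$$
$$\mathrm{Br}((AB)^a)=\mathsf L^a\,\mathrm{Br}(A)\cup\mathsf R^a\,\mathrm{Br}(B).$$
Branches of ordinary terms are defined in the same way without clocks. A term is determined by its branches.

*2) Transitions:* There are two rules, in which $p$ is an arbitrary stack:
$$\frac{p\,\mathsf L^a\lambda x^b\,u}{p\,((a+b+1)+u)}\quad(\textit{pass}),\ \text{ if $x$ is not free in $u$;}$$
$$\frac{p\,\mathsf L^a\lambda x^b\,u\qquad p\,\mathsf R^av}{p\,((a+b+1)+u[v/x])}\quad(\textit{sync}),\ \text{ if $x$ is free in $u$.}$$
The premisses of *sync* must agree on $a$ and on the whole of $p$, clocks included.

*3) States:* The initial state of the machine for $M$ is $\mathbf T_0=\mathrm{Br}(M^0)$. The state $\mathbf T_{j+1}$ consists of $\mathbf T_j$ and the conclusions of all rule instances with premisses in $\mathbf T_j$. Tokens are never removed.

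A token $w\in\mathbf T_j$ is *final* in $\mathbf T_j$ if, for each prefix $p\,\mathsf L^a$ or $p\,\mathsf R^a$ of $w$, the state $\mathbf T_j$ contains a token of the form
$$p\,\mathsf L^a\mathsf L^{a_1}\cdots\mathsf L^{a_m}y^c\qquad(m\ge0).$$
We call such a token a *witness*. It certifies that the application in question has a variable at its head.

**Lemma 3.** Every clock occurring in $\mathbf T_j$ is at most $(4^j-1)/3$.

*Proof.* The initial clocks are $0$. If the clocks of the premisses of a rule are at most $W$, those of its conclusion are at most $4W+1$. ∎

### C. The Interplay of Terms and Machines

**Proposition 4 (Completeness).** If $M^0\rightrightarrows^jA$, then $\mathrm{Br}(A)\subseteq\mathbf T_j$.

*Proof.* We argue by induction on $j$. Let $A\rightrightarrows A'$ with $\mathrm{Br}(A)\subseteq\mathbf T_j$. A branch of $A'$ which meets no contractum is a branch of $A$.

Any other branch meets exactly one contractum, because the contracted redexes are disjoint. It has the form $p\,((a+b+1)+w)$, where $p$ leads in $A$ to a redex $((\lambda x.B)^bC)^a$ and $w\in\mathrm{Br}(B[C/x])$. Either $w$ is a branch of $B$ in which $x$ is not free, or $w=u[v/x]$ with $u\in\mathrm{Br}(B)$ ending in $x$ and $v\in\mathrm{Br}(C)$. The branch is then obtained from $\mathrm{Br}(A)$ by *pass* or by *sync*, respectively. ∎

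For soundness we need a property of tokens which does not refer to a schedule.

**Definition 5 (Validity).** The relation $A\models u$ is defined by induction on $u$:

- $A\models x^a$ if $A\to_w^*x^a$;
- $A\models\lambda x^au$ if $A\to_w^*(\lambda x.B)^a$ with $B\models u$;
- $A\models\mathsf L^au$ if $A\to_w^*(PQ)^a$ with $P\models u$;
- $A\models\mathsf R^au$ if $A\to_w^*(PQ)^a$ with $Q\models u$.

Clearly $A$ validates its own branches. Directly from the definition and (1),
$$A\to_w^*c+B\ \text{ and }\ B\models u\quad\text{imply}\quad A\models c+u.\tag{2}$$

We now make the subterms in Definition 5 canonical. If $A\to_w^*(\lambda x.B)^a$, put $A/\lambda x^a=B$. If the weak head reduction of $A$ contains an application with root clock $a$, let $(PQ)^a$ be the *first* one, and put $A/\mathsf L^a=P$ and $A/\mathsf R^a=Q$. Iterating these partial operations defines $A/p$ for a stack $p$.

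**Lemma 6 (Alignment).** $A\models p\,u$ if and only if $A/p$ is defined and $A/p\models u$.

*Proof.* It suffices to treat a stack of one letter. The "if" direction is immediate. So is the case of an abstraction, since $\to_w$ is deterministic and stops at abstractions.

Suppose that $A\to_w^*(P'Q')^a$, and let $(PQ)^a$ be the first application with root clock $a$ in this reduction. A step at the root strictly increases the root clock, and any other step leaves it unchanged. Hence no root step occurs between $(PQ)^a$ and $(P'Q')^a$. It follows that $Q=Q'$ and $P\to_w^*P'$. Thus $Q'\models u$ gives $Q\models u$, and $P'\models u$ gives $P\models u$ by (2). ∎

Two valid tokens with the same stack thus describe the same term, whichever reductions they came from.

**Lemma 7 (Substitution).** Let $A\models u$. If $x$ is free in $u$, assume also $B\models v$. Then $A[B/x]\models u[v/x]$.

*Proof.* We argue by induction on $u$. If $u=x^c$, then $A\to_w^*x^c$. So $A[B/x]\to_w^*c+B$ by (1), and (2) applies. If $u=y^c$ with $y\ne x$, then (1) gives $A[B/x]\to_w^*y^c$.

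If $u=\mathsf L^au'$, then $A\to_w^*(PQ)^a$ with $P\models u'$. By (1), $A[B/x]\to_w^*(P[B/x]\,Q[B/x])^a$, and $P[B/x]\models u'[v/x]$ by induction. The cases $\mathsf R^au'$ and $\lambda y^au'$, with $y$ fresh, are the same. ∎

**Proposition 8 (Soundness).** $M^0\models w$ for every $j$ and every $w\in\mathbf T_j$.

*Proof.* This holds for $\mathbf T_0$. Consider a rule instance with valid premisses. By Lemma 6 applied to the first premiss, the terms
$$A=M^0/p,\qquad P=A/\mathsf L^a,\qquad Q=A/\mathsf R^a,\qquad B=P/\lambda x^b$$
are defined, and $B\models u$. In the case of *sync*, Lemma 6 applied to the second premiss gives $Q\models v$. Now
$$A\to_w^*(PQ)^a\to_w^*((\lambda x.B)^bQ)^a\to_w(a+b+1)+B[Q/x].$$
By Lemma 7 and (2), $A\models(a+b+1)+u[v/x]$. By Lemma 6 again, $M^0$ validates the conclusion. ∎

**Theorem 9 (Adequacy).** Let $M$ have normal form $N$, of height $h$.

1. Erasing the clocks of a token which is final in some $\mathbf T_j$ gives a branch of $N$.
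2. If $j\ge\mathrm{span}(M)$, every branch of $N$ arises in this way from a token which is final in $\mathbf T_j$ and has witnesses of length at most $h$.

*Proof.* For Point 1, let $w$ be final. By Proposition 8, $w$ and its witnesses are valid. We show by induction on the proper prefixes $p$ of $w$ that, ignoring clocks, $p$ is a path in $N$ and the subterm it reaches is the normal form of $M^0/p$. This is clear for the empty prefix. Put $A=M^0/p$ and consider the next letter.

If it is $\lambda x^a$, then $A$ reduces to an abstraction with body $A/\lambda x^a$. The claim for the longer prefix follows by confluence.

If it is $\mathsf L^a$ or $\mathsf R^a$, then $A$ reduces to $(PQ)^a$, where $P=A/\mathsf L^a$ and $Q=A/\mathsf R^a$. The witness and Lemma 6 give $P\models\mathsf L^{a_1}\cdots\mathsf L^{a_m}y^c$. So $P$ reduces to a term $yQ_1\cdots Q_m$. By confluence, the normal form of $A$ is the normal form of $P$ applied to that of $Q$, as required.

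If it is the last letter $x^a$, then the normal form of $A$ is $x$. So $w$ describes a branch of $N$.

For Point 2, lift a reduction $M\rightrightarrows^jN$ to $M^0\rightrightarrows^jN'$. By Proposition 4, $\mathrm{Br}(N')\subseteq\mathbf T_j$. In a normal term, going left from an application leads to a variable without meeting an abstraction. All the required witnesses are therefore branches of $N'$. ∎

### D. From Machines to Circuits

We use alternating Turing machines with random access to their input, and absorb constant factors in all complexity classes. For constructible $t\ge\log n$ we need two classical results. First [7], [8],
$$\mathsf{ATIME}(t)\subseteq\mathsf{DSPACE}(t)\subseteq\mathsf{ATIME}(t^2).\tag{3}$$
Second, alternating time $O(t)$ corresponds to uniform circuits of fan-in two and depth $O(t)$ [18]. Terms are presented as bracketed strings with binary de Bruijn indices.

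**Theorem 10 (Compilation).** There is an alternating Turing machine with the following property. Given numbers $n,k,h$, a closed term $M$ of size at most $n$, and a token $\pi$ without clocks, it runs in time
$$O((k+h+\log n)^2).$$
If $\mathrm{span}(M)\le k$ and the normal form $N$ of $M$ has height at most $h$, it accepts exactly when $\pi$ is a branch of $N$.

The proof is in Appendix A. Two players trace a final token back to $\mathbf T_0$, and each backward move takes only $O(k+\log h)$ bits to describe.

There are $2^{O(h)}$ candidates for $\pi$. Running one copy of the machine for each gives uniform circuits of the stated depth which compute $N$ as a set of branches. The circuits depend only on $n$, $k$ and $h$.

Clocks also bound the sequential cost.

**Proposition 11.** If $M$ has span $k$ and normal form $N$, its leftmost reduction has at most $4^k|N|$ steps.

The proof is in Appendix B. By [1], a shared representation of the normal form can be computed in time polynomial in $|M|$ and in the number of leftmost steps. Hence $N$ can be computed in time polynomial in $|M|$, $|N|$ and $2^k$.

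**Remark 12.** These upper bounds apply to PCF. With Scott numerals, Church pairs and Turing's fixpoint combinator, each PCF rule is simulated by a bounded number of β-steps inside the redex. A parallel step of PCF thus costs $O(1)$ parallel β-steps.

## IV. Beyond Machines: What Parallel Steps Can Compute

We now ask how much can be done within a given span. Clocks and tokens play no further role.

### A. Data and Complexity Classes

Let $\mathsf{tt}=\lambda xy.x$, $\mathsf{ff}=\lambda xy.y$ and $\langle A,B\rangle=\lambda z.zAB$. Binary strings have their Scott encoding:
$$\overline\epsilon=\lambda x_0x_1x_2.x_2,\qquad\overline{bv}=\lambda x_0x_1x_2.x_b\,\overline v .$$
For a string $w$, let $B_w$ be the smallest complete binary tree of pairs whose leaves are the bits of $w$ as Booleans, padded with $\mathsf{ff}$. An input $w$ of length $n$ is represented by $[w]=\langle\overline{\mathrm{bin}(n)},B_w\rangle$. A balanced representation is needed for sublinear bounds to be meaningful.

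We call $t$ *constructible* if $t(n)\ge\log n$ and $1^{t(n)}$ can be computed from $\mathrm{bin}(n)$ in time $O(t(n))$.

**Definition 13.** A language is in $\mathsf{SPAN}(t)$ if there is a closed term $P$ such that $P[w]$ has span $O(t(|w|))$, with normal form $\mathsf{tt}$ when $w$ is in the language and $\mathsf{ff}$ otherwise.

**Fact 14.** If a multitape Turing machine computes a function in time $\tau$, at least the length of its argument, then a fixed closed term computes it on Scott encodings in $O(\tau)$ β-steps.

This is proved for one tape in [9]. With several tapes one keeps two Scott strings per tape, and a transition is still a bounded number of case distinctions.

By recursion on a string, a fixed term can also unfold an iterate $F^mX$ from $\overline{1^m}$, or descend a tree of pairs along an address of length $m$, in $O(m+1)$ steps.

### B. Encoding Space

Consider a program $\mathbf{let}\ x=e_1\ \mathbf{in}\ e_2$. A schedule which knows the value of $e_1$ could start $e_2$ at once, in parallel with $e_1$. The term, however, must not depend on that value. We therefore build a term in which *the choice of redexes* makes the guess.

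*1) Guessing:* Write $F_i=\lambda y.f(\lambda x_0x_1x_2.x_iy)$ for $i=0,1$, so that $F_i\overline v\to f\,\overline{iv}$. Define
$$\begin{aligned}
S_0&=\lambda fg.(\lambda z.g(\lambda y.z))(f\,\overline\epsilon),\\
E&=\lambda sfg.\,sF_0\big(\lambda\kappa_0.\,sF_1(\lambda\kappa_1.\,g(\lambda y.y\kappa_0\kappa_1y))\big),\\
S_{r+1}&=E\,S_r .
\end{aligned}$$

**Lemma 15 (Guessing).** For every $v\in\{0,1\}^r$ there is a term $K_v$, with free variables among $f,z$, such that
$$S_r\to^{10r}S^v:=\lambda fg.(\lambda z.gK_v)(f\,\overline v)\qquad\text{and}\qquad K_v\,\overline v\to^{4r+1}z.$$

*Proof.* For $r=0$ take $K_\epsilon=\lambda y.z$. For a string $bv$ with $|v|=r$, first reduce $ES_r$ to $ES^v$, and then contract the root redex.

Put $K^i=K_v[F_i/f,z_i/z]$ with $z_0,z_1$ fresh. For any term $R$,
$$S^vF_i(\lambda\kappa_i.R)\to^2(\lambda z_i.(\lambda\kappa_i.R)K^i)(F_i\overline v)\to^2(\lambda z_i.R[K^i/\kappa_i])(f\,\overline{iv}).$$
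Applying this for $i=1$ and then for $i=0$, we reach in $10r+9$ steps
$$\lambda fg.\Big(\lambda z_0.\big(\lambda z_1.\,g(\lambda y.yK^0K^1y)\big)(f\,\overline{1v})\Big)(f\,\overline{0v}).$$

Now contract the redex binding $z_{1-b}$. The result has the required form, with $z_b$ in the role of $z$. The term $K_{bv}$ is $\lambda y.yK^0K^1y$ after a substitution which leaves $K^b$ unchanged. Hence $K_{bv}\,\overline{bv}\to^4K^b\,\overline v\to^{4r+1}z_b$, by Fact 2. ∎

*2) Sequencing:* Fix $r$ and a number $\rho\ge4r+1$. *Programs* are given by
$$e::=A\mid\mathbf{let}\ x=e\ \mathbf{in}\ e,$$
where $A$ is a λ-term. The *depth* of $A$ is $0$. The depth of a let is one more than the larger depth of its two parts.

Closed programs evaluate to strings in $\{0,1\}^r$ as follows:

- $A\Downarrow v$ if $A$ reduces to $\overline v$ in at most $\rho$ β-steps;
- $(\mathbf{let}\ x=e_1\ \mathbf{in}\ e_2)\Downarrow w$ if $e_1\Downarrow v$ and $e_2[\overline v/x]\Downarrow w$ for some $v$.

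We translate programs in continuation-passing style:
$$A^\dagger=\lambda\kappa.\kappa A,\qquad(\mathbf{let}\ x=e_1\ \mathbf{in}\ e_2)^\dagger=\lambda\kappa.S_r\,(\lambda x.e_2^\dagger\kappa)\,e_1^\dagger .$$

**Lemma 16 (Sequencing).** Let $e\Downarrow w$, where $e$ has depth at most $d$. Let $K,Z$ be possibly open terms such that $K\overline w$ reduces to $Z$ in at most $\rho$ β-steps. Then
$$e^\dagger K\rightrightarrows^{10r+5d+2\rho+1}Z,$$
by a reduction contracting $O(2^d\rho)$ redexes altogether.

*Proof.* The derivation of $e\Downarrow w$ visits each let once and assigns a value $v$ to its variable. Each let has its own copy of $S_r$ in $e^\dagger$, and these copies are disjoint. In $10r$ parallel steps we reduce each copy to the corresponding $S^v$. Call the result $e^*$.

We show $e^*K\rightrightarrows^{5d+2\rho+1}Z$ by induction on the derivation, for all $K$ and $Z$ as in the statement. If $e=A$, then $e^*K\to KA\to^*K\overline w\to^*Z$ in at most $2\rho+1$ steps.

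Otherwise let $e=(\mathbf{let}\ x=e_1\ \mathbf{in}\ e_2)$ with $e_1\Downarrow v$. Put $F=\lambda x.e_2^*K$ and $K'=K_v[F/f]$, with $z$ fresh. Then
$$e^*K\to S^vFe_1^*\to^2(\lambda z.e_1^*K')(F\overline v)\to(\lambda z.e_1^*K')\,(e_2^*[\overline v/x]\,K).$$
By Lemma 15 and Fact 2, $K'\overline v\to^{4r+1}z$. The induction hypothesis therefore reduces $e_1^*K'$ to $z$. It also reduces $e_2^*[\overline v/x]\,K$ to $Z$. These two subterms are disjoint, so both reductions fit into the same $5(d-1)+2\rho+1$ parallel steps. One more step contracts $(\lambda z.z)Z$.

There are fewer than $2^d$ lets and at most $2^d$ basic terms. Each accounts for $O(\rho)$ contractions. ∎

*3) Invariance:* We can now compare span with the usual complexity measures.

**Theorem 17 (Invariance).** For every constructible $t$,
$$\mathsf{DSPACE}(t)\ \subseteq\ \mathsf{SPAN}(t)\ \subseteq\ \mathsf{ATIME}(t^2)\cap\mathsf{DTIME}(2^{O(t)}).$$

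*Proof.* For the alternating bound, apply Theorem 10 to $P[w]$ with $k=O(t)$, $h=3$ and the unique branch of $\mathsf{tt}$. The referee of Appendix A can recompute any symbol of $P[w]$ from $w$ in logarithmic space, so this term need not be written down. The deterministic bound follows from Proposition 11.

For the first inclusion, take a Turing machine which decides the language in space $O(t)$. On inputs of length $n$, code its configurations as strings of a fixed length $r$, a constant multiple of $t(n)$. A configuration records $n$, the input head position, the state and the work tapes. Let halting configurations be their own successors. The machine halts within $2^r$ transitions.

By Fact 14 there is a closed term $\mathsf{Next}$ such that $\mathsf{Next}\,B_w\,\overline\gamma$ reduces in $O(r)$ steps to the code of the successor of $\gamma$. It extracts the head position, looks up one leaf of $B_w$, and performs the transition. Likewise, a closed term $\mathsf{Out}$ maps a halting configuration to its Boolean answer in $O(r)$ steps. Define
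$$e_0(y)=\mathsf{Next}\,B_w\,y,\qquad e_{j+1}(y)=\mathbf{let}\ x=e_j(y)\ \mathbf{in}\ e_j(x).$$
The program $e_j(\overline\gamma)$ has depth $j$. For a suitable $\rho=O(r)$, it evaluates to the configuration reached from $\gamma$ after $2^j$ transitions. If $\gamma_0$ is the initial configuration, Lemma 16 shows that $e_r(\overline{\gamma_0})^\dagger\,\mathsf{Out}$ reduces to the answer in $O(r)$ parallel steps.

It remains to produce this term from a fixed one. Put $G_j=\lambda y.e_j(y)^\dagger$ and
$$D=\lambda gy\kappa.S_r(\lambda x.gx\kappa)(gy).$$
Then $DG_j\to^3G_{j+1}$, so $D^rG_0\to^{3r}G_r$ by reducing from the inside.

The term $P$ unpacks its input and computes $\overline{1^r}$ and $\overline{\gamma_0}$ from $n$. It unfolds $S_r=E^rS_0$ inside $D$, then unfolds $D^rG_0$, and applies the result to $\overline{\gamma_0}$ and $\mathsf{Out}$. Performed in this order, these operations lead from $P[w]$ to $e_r(\overline{\gamma_0})^\dagger\,\mathsf{Out}$ in $O(r)$ β-steps. ∎

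Together with (3), this gives:

**Corollary 18.** The languages decidable in polynomial span are exactly those in PSPACE. Polylogarithmic span equals polylogarithmic space. Moreover, $\mathsf L\subseteq\mathsf{SPAN}(\log n)\subseteq\mathsf P$.

**Remark 19.** The circuits of Theorem 10 may have superpolynomial size, and there is a reason for this. For a machine running in polynomial time $T$ and polylogarithmic space, use $e_d$ with $d=\lceil\log T\rceil$ in the proof above. The resulting term has polynomial size. By Lemma 16, it has a reduction with polylogarithmically many parallel steps and polynomially many contractions. An NC evaluator for all such terms would therefore give $\mathsf{SC}\subseteq\mathsf{NC}$.

### C. Encoding Time

When the result may be tall, parallel steps become much stronger. They can build the tree of all guesses about a computation and then cut away all the wrong guesses at once.

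**Theorem 20 (Tall Normal Forms).** Consider a Boolean circuit with $T$ gates, each a constant or the NAND of two earlier gates. One can construct in logarithmic space a closed term of span $O(\log T)$ whose normal form has size $O(T)$ and lists the values of all the gates.

The construction is in Appendix C. The list has height $\Theta(T)$, so there is no conflict with Theorem 10.

**Corollary 21.** Normalizing terms of logarithmic span with polynomial-size normal forms is P-hard, and can be done in polynomial time. If every normalizing term $M$ could be normalized by uniform circuits of depth polynomial in $\mathrm{span}(M)+\log|M|+\log|N|$, where $N$ is its normal form, then PSPACE = EXP.

*Proof.* The circuit value problem is P-complete [15], and its answer can be read in logarithmic space from the normal form of Theorem 20. The upper bound is Proposition 11. Circuits as in the statement would put P in polylogarithmic space by (3). Padding then gives EXP ⊆ PSPACE. ∎

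## V. Conclusions

The least number of parallel β-steps is defined without reference to a machine or a strategy. For decision problems it is nevertheless polynomially equivalent to circuit depth. The proof rests on one property of clocks: branches from different reducts can be combined whenever their clocked stacks agree.

Our results concern parallel time alone. They do not give a practical evaluator, and Remark 19 indicates that matching the best schedule requires a great deal of hardware.

Two questions remain. The first is whether span coincides, up to constant factors, with time on some standard parallel machine. The second is how much of the optimal speed can be kept by machines whose tokens move locally on a fixed net, such as those of [10].

## Appendix

### A. Proof of Theorem 10

Put $s=k+h+\lceil\log n\rceil$. We describe a game between an existential player, Prover, and a universal player, Refuter.

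1. Prover writes a token $w$ of length at most $h$, with clocks below $4^k$, whose erasure is $\pi$.
2. Refuter either selects $w$ or points to one of its application letters. In the latter case Prover writes a token of length at most $h$, with clocks below $4^k$, having the shape of a witness for that letter, and this token is selected. Call the selected token $w_k$.
3. For $j=k,\dots,1$, Prover either sets $w_{j-1}=w_j$ or names a rule instance with conclusion $w_j$. In the latter case Refuter chooses a premiss, which becomes $w_{j-1}$.
4. Prover wins if all her moves were legal and $w_0\in\mathrm{Br}(M^0)$.

A malformed move of Refuter is read as his first option.

By induction on $j$, Prover can win from $w_j$ exactly when $w_j\in\mathbf T_j$. By Lemma 3, she never needs a clock as large as $4^k$. By Theorem 9, under the hypotheses on $M$, she wins the whole game exactly when $\pi$ is a branch of $N$.

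*The transcript is short.* The tokens $w_{k-1},\dots,w_0$ are never written down. Number the binders of $w_k$ by distinct integers at most $h$. Give the binder introduced in move $j$ the fresh name $x=h+j$. A rule instance with conclusion $w_j$ is then specified as follows.

- For *pass*, Prover gives the length of $p$ and the numbers $a,b$. Write $w_j=p\,u'$. Subtracting $a+b+1$ from the first clock of $u'$ gives $u$. The premiss is $p\,\mathsf L^a\lambda x^bu$.
- For *sync*, she gives in addition the length of a stack $q$ and a number $c$. After the same subtraction, split the token following $p$ as $q\,v'$. Subtracting $c$ from the first clock of $v'$ gives $v$. The premisses are $p\,\mathsf L^a\lambda x^bq\,x^c$ and $p\,\mathsf R^av$.

The move is legal if $u'$ and $v'$ are nonempty, no clock becomes negative and, for *sync*, the variable of $v$ is not bound in $q$. Up to α-equivalence, this describes exactly the rule instances with conclusion $w_j$.

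A premiss is at most two letters longer than the conclusion. All tokens in the game thus have length at most $h+2k$, and each move in stage 3 takes $O(s)$ bits. Stages 1 and 2 take $O(hs)$ bits. The whole transcript has $O(s^2)$ bits. The alternating machine writes it in time $O(s^2)$, using fields of fixed length and postponing all checks.

*The referee uses little space.* Given read-only access to the input and the transcript, a deterministic referee can find the winner in space $O(s)$.

Indeed, each letter of $w_{j-1}$ is either given explicitly by move $j$ or comes from a single letter of $w_j$. In the second case, the move determines the index of that letter and the amount subtracted from its clock. Any letter of any $w_j$ can therefore be computed by tracing it back through the moves, keeping only an index and a running total. Both have $O(s)$ bits. The length of $w_j$ is computed with one counter.

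With this access to the tokens, legality is checked letter by letter. To test $w_0\in\mathrm{Br}(M^0)$, the referee checks that all its clocks are zero. It then follows $w_0$ through the string for $M$ with a pointer and a bracket counter. At the leaf, it compares the de Bruijn index with the number of λ-letters of $w_0$ which follow the binder of its variable. This takes $O(\log n+\log s)$ further space.

*The referee is fast on an alternating machine.* Its run has $2^{O(s)}$ steps and configurations of $O(s)$ bits. As in the proof of (3), Prover repeatedly states the middle configuration and Refuter chooses a half. After $O(s)$ rounds, of $O(s)$ time each, one transition remains. Checking it requires one symbol of the input and one symbol of the transcript, and takes time $O(s^2)$. The total time is $O(s^2)$. ∎

### B. Proof of Proposition 11

Let $\sigma(A)$ be the sum of the clocks on the left spine of $A$:
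$$\sigma(x^a)=\sigma((\lambda x.B)^a)=a,\qquad\sigma((PQ)^a)=a+\sigma(P).$$
A root redex has $\sigma=a+b$, and its contractum has $\sigma\ge a+b+1$. So every weak head step increases $\sigma$, and a reduction $A\to_w^*A'$ has at most $\sigma(A')$ steps.

We claim the following. If $A$ validates every branch of a normal clocked term $B$, then the leftmost reduction of $A$ has at most $\|B\|$ steps, where $\|B\|$ is the sum of all clocks of $B$. The proof is by induction on $B$.

If $B=(\lambda x.B')^a$, then $A$ reaches $(\lambda x.A')^a$ in at most $a$ weak head steps. By Lemma 6, $A'$ validates all branches of $B'$, and the induction hypothesis applies.

Otherwise $B$ has the form $yB_1\cdots B_m$. Let $p_i$ be the stack leading to $B_i$. Applying Lemma 6 along the leftmost branch of $B$ gives $A\to_w^*yA_1\cdots A_m$, where $A_i=A/p_i$ and the spine has the same clocks as that of $B$. This takes at most $\sigma(B)$ steps. By Lemma 6, each $A_i$ validates all branches of $B_i$. Leftmost reduction now normalizes the $A_i$ in turn, for a total of at most $\sigma(B)+\sum_i\|B_i\|=\|B\|$ steps.

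Finally, lift a reduction $M\rightrightarrows^kN$ to $M^0\rightrightarrows^kB$. By Propositions 4 and 8, $M^0$ validates all branches of $B$. By Lemma 3, $\|B\|\le4^k|N|$. ∎

### C. Proof of Theorem 20

Pad the circuit with constants so that $T=2^d$. The *blocks* are the intervals obtained from $[1,T]$ by repeated halving. We write $IJ$ for a block with left half $I$ and right half $J$. Each block $I$ has a variable $a_I$, which will stand for the tree $B_v$ of a guess $v\in\{0,1\}^I$.

*The term.* For $j<i$ there is a unique block $IJ$ with $j\in I$ and $i\in J$. Let $X_{i,j}$ be $a_I$ applied to the sequence of at most $d$ Booleans which selects leaf $j$. When $a_I$ is replaced by $B_v$, this term reduces to the Boolean $v_j$ in at most $3d$ steps.

If gate $i$ is a constant, let $V_i$ be that Boolean. If it is the NAND of gates $j$ and $j'$, let $V_i=X_{i,j}\,(X_{i,j'}\,\mathsf{ff}\,\mathsf{tt})\,\mathsf{tt}$. With three further variables $f,g,o$, define the *tests*
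$$U_i^1=V_i\,g\,(\lambda z.o),\qquad U_i^0=V_i\,(\lambda z.o)\,g,$$
and the terms
$$\begin{aligned}
H_{\{i\}}&=\lambda\kappa.f\,(U_i^1(\kappa\,\mathsf{tt}))\,(U_i^0(\kappa\,\mathsf{ff})),\\
H_{IJ}&=\lambda\kappa.H_I\big(\lambda a_I.H_J(\lambda a_J.\kappa\langle a_I,a_J\rangle)\big),\\
M&=\lambda fgo.H_{[1,T]}(\lambda a.o).
\end{aligned}$$
Here $\lambda a_I$ binds the occurrences of $a_I$ in the tests of $H_J$. The term $M$ is closed and has size $O(T(d+1))$. It can be printed in logarithmic space by traversing the tree of blocks.

*Building all guesses.* We define contexts $C_I$ with one hole for each $v\in\{0,1\}^I$. First,
$$C_{\{i\}}=f\,(U_i^1\,\square_1)\,(U_i^0\,\square_0).$$
To obtain $C_{IJ}$, put into each hole $v$ of $C_I$ a copy of $C_J[B_v/a_I]$, and rename hole $w$ of that copy to $vw$. No hole lies under a binder.

We claim that, for a block $I$ of $2^m$ gates,
$$H_I\rightrightarrows^{4m}\lambda\kappa.C_I[\kappa B_v]_v .$$
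For $m=0$ this is an equality. For a block $IJ$, first reduce the disjoint subterms $H_I$ and $H_J$ simultaneously. Then perform four parallel steps:

1. Apply the reduct of $H_J$ to its argument.
2. Contract the redexes in all holes of $C_J$, obtaining $C_J[\kappa\langle a_I,B_w\rangle]_w$.
3. Apply the reduct of $H_I$ to its argument.
4. Contract the redexes in all holes of $C_I$.

Since $\langle B_v,B_w\rangle=B_{vw}$, the claim follows. After two more parallel steps, $M$ has become $\lambda fgo.C_{[1,T]}[o,\dots,o]$.

*Removing the wrong guesses.* The body of this term is a complete binary tree of $f$-nodes, of depth $T$. The node reached by the guesses $v_1,\dots,v_{i-1}$ carries the tests $U_i^1$ and $U_i^0$, with every variable $a_I$ replaced by the tree of the corresponding guesses.

The tests stand in function position beside the subtrees they guard. They are therefore pairwise disjoint, and $O(d+1)$ parallel steps normalize all of them. The test $U_i^b$ becomes $g$ if $b$ is the value of gate $i$ computed from $v_1,\dots,v_{i-1}$. Otherwise it becomes $\lambda z.o$.

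Follow the path of the true gate values. At each of its $T$ nodes, the child on the path has the form $gR$, and the other child is a redex $(\lambda z.o)R'$. These $T$ redexes are disjoint. Contracting them in one step gives $\lambda fgo.N_1$, where $N_{T+1}=o$ and
$$N_i=\begin{cases}f\,(g\,N_{i+1})\,o&\text{if gate $i$ is true,}\\ f\,o\,(g\,N_{i+1})&\text{if gate $i$ is false.}\end{cases}$$
This term is normal, has size $O(T)$, and lists the values of the gates. ∎
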